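\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\hH}{\hat{\mathbf H}}
\newcommand{\uH}{\underline{\mathbf H}}
\newcommand{\HH}{\mathbf H}
\newcommand{\hD}{\hat{\mathbf D}}
\newcommand{\KK}{\mathbf K}
\newcommand{\JJ}{\mathbf J}
\newcommand{\uJ}{\underline{\mathbf J}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Ker}{Ker}

\advance\oddsidemargin by-0.5in
\advance\evensidemargin by-0.5in
\advance\textwidth by 1in

\begin{document}

\title[Hecke algebras in Hecke-Hopf algebras]{A short proof that Hecke algebras embed into Hecke-Hopf algebras}
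\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berenstein and Kazhdan realized the Hecke algebra of an arbitrary Coxeter group, over an arbitrary commutative ring, as a left coideal subalgebra of a Hopf algebra. We give a short proof of their theorem. The braid relations are obtained from quadratic relations and one induction on length, and injectivity is read off from a module defined by $2\times 2$ matrices. Neither step uses the coproduct, the antipode, or a factorization of the ambient algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro}

By the main theorem of Berenstein and Kazhdan \cite{BK}, every Hecke algebra $H_{\mathbf q}(W)$ is a left coideal subalgebra of a Hopf algebra built from $W$ and a family of idempotents. Their proof rests on a structure theory of these Hopf algebras. Our aim is to obtain the embedding directly from the defining relations. We quote only textbook facts on Coxeter groups, which are listed in Section \ref{subsec:prelim}.

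Let $W$ be a Coxeter group with generators $s_i$, $i\in I$, and length function $\ell$. We write $v<w$ for $\ell(v)<\ell(w)$. Let $m_{ij}$ be the order of $s_is_j$, with $m_{ij}=0$ if that order is infinite, and put $W_{ij}=\langle s_i,s_j\rangle$. Whenever a pair $i,j$ with $m_{ij}\ge 2$ is fixed, $w_0$ denotes the longest element of $W_{ij}$, and for $k\in\{i,j\}$ we define $k'$ by $s_{k'}=w_0s_kw_0$. Thus $k\mapsto k'$ fixes $i$ and $j$ if $m_{ij}$ is even and swaps them otherwise. Unadorned tensor products are over $\ZZ$.

\begin{definition}[\cite{BK}]
\label{def:H}
The ring $\hH(W)$ has generators $s_i,D_i$, $i\in I$, and the following relations:

(i) $s_i^2=1$, $D_i^2=D_i$, $s_iD_i+D_is_i=s_i-1$;

(ii) $(s_is_j)^{m_{ij}}=1$;

(iii) $D_iu=uD_{i'}$ if $m_{ij}\ge 2$, where $u=\underbrace{s_js_i\cdots}_{m_{ij}-1}=s_iw_0=w_0s_{i'}$.

\noindent Let $\varepsilon:\hH(W)\to\ZZ$ be the ring homomorphism with $\varepsilon(s_i)=1$, $\varepsilon(D_i)=0$. Let $\hD(W)$ be the unital subring generated by the set of idempotents
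$$\cX=\{w^{-1}D_iw\mid i\in I,\ w\in W,\ w<s_iw\},$$
and put
$$\KK(W)=\bigcap_{w\in W}w\hD(W)w^{-1},\qquad \KK(W)^+=\KK(W)\cap\Ker\varepsilon .$$
The {\it lower Hecke-Hopf algebra} is $\uH(W)=\hH(W)/\JJ(W)$, where $\JJ(W)$ is the two-sided ideal generated by $\KK(W)^+$.
\end{definition}

\begin{remark}
In \cite{BK} the generators of $\hD(W)$ are labelled by reflections, according to the rules $D_{s_i}=D_i$ and $D_{s_jss_j}=s_jD_ss_j$ for $s\ne s_j$. They form the same set $\cX$. Indeed, let $w<s_iw$. If $vs_j$ is an initial segment of a reduced word for $w$, then $\ell(s_ivs_j)=\ell(v)+2$, so $v^{-1}s_iv\neq s_j$. Hence the rules give $D_{w^{-1}s_iw}=w^{-1}D_iw$. Every reflection is of the form $w^{-1}s_iw$ with $w<s_iw$. We will not need this labelling.
\end{remark}

The Hopf structure, which gives meaning to the word ``coideal'' below, is the following.

\begin{theorem}[{\cite[Theorems 1.16 and 1.17]{BK}}]
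\label{th:hopf}
The formulas
$$\Delta(s_i)=s_i\otimes s_i,\quad \Delta(D_i)=D_i\otimes 1+s_i\otimes D_i,\quad S(s_i)=s_i,\quad S(D_i)=-s_iD_i$$
make $\hH(W)$ a Hopf algebra with counit $\varepsilon$, in which $\JJ(W)$ is a Hopf ideal.
\end{theorem}

Theorem \ref{th:hopf} plays no part in our construction of the embedding or in the proof of its injectivity. To keep the paper self-contained, we prove it in Section \ref{sec:appendix}.

\begin{definition}
Let $\kk$ be a commutative unital ring, and let $\mathbf q=(q_i)\in\kk^I$ satisfy $q_i=q_j$ for odd $m_{ij}$. Put $c_i=1-q_i$. The {\it Hecke algebra} $H_{\mathbf q}(W)$ is the $\kk$-algebra with generators $T_i$, $i\in I$, and relations
$$T_i^2=c_iT_i+q_i,\qquad \underbrace{T_iT_j\cdots}_{m_{ij}}=\underbrace{T_jT_i\cdots}_{m_{ij}}\quad (m_{ij}\ge 2).$$
\end{definition}

\begin{maintheorem}[{\cite[Main Theorem 1.20]{BK}}]
\label{th:main}
For all $W$, $\kk$ and $\mathbf q$ as above there is an injective $\kk$-algebra homomorphism
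$$\underline\varphi_W:H_{\mathbf q}(W)\to\uH(W)\otimes\kk,\qquad T_i\mapsto \tau_i:=s_i+c_iD_i .$$
Its image is a left coideal subalgebra.
\end{maintheorem}

The proof is given in Section \ref{subsec:main}.

The same argument gives the refinement in which only rank two relations are imposed. Let $\hD(W)_{\le r}$ be the span of the products of at most $r$ elements of $\cX$. For $m_{ij}\ge2$ let $\KK_{ij}(W)$ be the image of $\KK(W_{ij})^+\cap\hD(W_{ij})_{\le m_{ij}}$ under the natural map $\hH(W_{ij})\to\hH(W)$. The {\it Hecke-Hopf algebra} is $\HH(W)=\hH(W)/\uJ(W)$, where $\uJ(W)$ is the two-sided ideal generated by all $\KK_{ij}(W)$.

\begin{theorem}[{\cite[Theorems 1.24 and 1.33]{BK}}]
\label{th:upper}
(a) One has $\uJ(W)\subset\JJ(W)$, and $T_i\mapsto\tau_i$ lifts $\underline\varphi_W$ to an injective homomorphism $\varphi_W:H_{\mathbf q}(W)\to\HH(W)\otimes\kk$.

(b) $\uJ(W)$ is a Hopf ideal, and the image of $\varphi_W$ is a left coideal subalgebra.
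\end{theorem}

Part (a) is proved in Section \ref{subsec:main} and part (b) in Section \ref{sec:appendix}.

Both embeddings come from the next two results. The first is responsible for injectivity.

\begin{proposition}
\label{pr:module}
The free abelian group $M$ with basis $[w]$, $w\in W$, is an $\uH(W)$-module via
$$s_i[w]=[s_iw],\qquad D_i[w]=\begin{cases}0&\text{if $w<s_iw$,}\\ [w]-[s_iw]&\text{if $s_iw<w$.}\end{cases}$$
In $M\otimes\kk$ one has $\tau_{i_1}\cdots\tau_{i_n}[1]=[w]$ for every reduced word $w=s_{i_1}\cdots s_{i_n}$.
\end{proposition}

This is proved in Section \ref{subsec:module}.

The second is responsible for the braid relations. Fix $i,j$ with $m=m_{ij}\ge 2$. Take $q_i,q_j$ to be indeterminates (one and the same if $m$ is odd), and put $\Lambda=\ZZ[q_i^{\pm1},q_j^{\pm1}]$. Let $R$ be the $\Lambda$-algebra generated by $t_i,t_j$ subject {\it only} to the quadratic relations $t_k^2=c_kt_k+q_k$. In the ring $R\otimes\hH(W)$ define
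\begin{equation}
\label{eq:UB}
U_k=s_k(t_k-c_kD_k)\quad(k=i,j),\qquad B=\underbrace{U_iU_j\cdots}_{m}-\underbrace{U_jU_i\cdots}_{m}\ .
\end{equation}

\begin{theorem}
\label{th:defect}
The ring $R$ is free over $\ZZ$, and $w_0B\in R\otimes\KK(W)$.
\end{theorem}

This is proved in Section \ref{subsec:defect}. Its use is that modulo $\JJ(W)$ the element $w_0B$ becomes $t_it_j\cdots-t_jt_i\cdots$, while the identity $s_k(\tau_k-c_kD_k)=1$ provides a vector fixed by both $U_k$, and so killed by $B$.

\begin{example}
Let $W=S_3$, $c=c_1=c_2$, and $x=D_1$, $y=s_1D_2s_1$, $z=D_2$. Then
\begin{align*}
w_0B={}&(t_1-cz)(t_2-cy)(t_1-cx)-(t_2-cx)(t_1-cy)(t_2-cz)\\
={}&t_1t_2t_1-t_2t_1t_2-c^2t_1(xz-yx-zy+y)\\
&+c^2t_2(zx-xy-yz+y)+c^3(xyz-zyx).
\end{align*}
The coefficients of $t_1$ and $t_2$ give the relations of \cite[Proposition 1.7]{BK}, which deform those of Fomin and Kirillov \cite{FK}. No such expansion is needed in the proof.
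\end{example}

\begin{remark}
The only earlier proof of Main Theorem \ref{th:main} known to us is that of \cite[Section 7.5]{BK}. From it we take the idea of placing $w_0$ times a difference of two braid words in $\KK(W)$. The element used there is, up to sign, the specialization of $w_0B$ at $t_i=t_j=1$, and the conjugation formula computed there is the counterpart of \eqref{eq:UBU} below. Berenstein and Kazhdan pass from that element to the braid relation by the inverse antipode, which requires the Hopf structure of the quotient. They obtain injectivity from triangularity in the Bruhat order and from their factorization theorems \cite[Theorems 1.22 and 1.28]{BK}, which are derived from results on deformed cross products and generalized Taft algebras.

In the present proof the noncommuting coefficients $t_k$ replace the antipode, the quadratic relation replaces the computation with the generators $D_s$ of a dihedral group, and the module $M$ replaces both factorization and triangularity.
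\end{remark}

\begin{remark}
The elements $U_k$ are modelled on the coaction in \cite[Corollary 1.10]{BK}. The operators $\tau_i$ on $M\otimes\kk$ are those of the classical regular representation of the Hecke algebra, see \cite[Ch.~IV, \S2, Exercise 23]{Bo} and \cite[Proposition 3.3]{L}, although we do not assume that they satisfy the braid relations. A graded precursor of Main Theorem \ref{th:main} is Bazlov's embedding \cite{Ba} of the nilCoxeter algebra of a finite Coxeter group into a Nichols algebra, proved by means of paths in the Bruhat graph. Cui \cite{Cui} computed presentations of $\HH(W_{ij})$ for $m_{ij}=4,5,6$.
\end{remark}

\section{Proofs of main results}
\label{sec:proofs}

\subsection{Dihedral cosets and rank one identities}
\label{subsec:prelim}

We use the following standard facts, see \cite[Sections 2.3, 2.4 and Theorem 3.3.1]{BB}.

\smallskip

(C1) Any two reduced words for an element of $W$ are connected by braid moves.

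(C2) Let $m=m_{ij}\ge2$. Then $W_{ij}$ is the dihedral Coxeter group of order $2m$, and its length function is the restriction of $\ell$. Call $v\in W$ {\it minimal} if $v<s_iv$ and $v<s_jv$. Every coset $W_{ij}w$ contains a minimal element, and $\ell(gv)=\ell(g)+\ell(v)$ for $g\in W_{ij}$ and $v$ minimal.

\smallskip

Since $\ell(w_0g)=m-\ell(g)$ for $g\in W_{ij}$, it follows from (C2) that
\begin{equation}
\label{eq:reverse}
w<s_kw\ \Longrightarrow\ w_0s_kw<w_0w\qquad (w\in W,\ k\in\{i,j\}).
\end{equation}
The relations (i) of Definition \ref{def:H} give
\begin{equation}
\label{eq:sDs}
s_iD_is_i=1-D_i-s_i,
\end{equation}
\begin{equation}
\label{eq:tau}
\tau_i^2=1+c_i(s_i-1)+c_i^2D_i=c_i\tau_i+q_i .
\end{equation}

\subsection{Modules with basis $W$ and proof of Proposition \ref{pr:module}}
\label{subsec:module}

For the embedding we need only the case $A=\ZZ$, $e_x=0$ of the next lemma. The general case has the same proof and is used in the appendix.

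\begin{lemma}
\label{le:module}
Let $(e_x)_{x\in\cX}$ be any family of idempotents in a ring $A$, and let $M_A$ be the free right $A$-module with basis $[w]$, $w\in W$. Then $\hH(W)$ acts on $M_A$ by $A$-linear maps, with $s_i[w]=[s_iw]$ for all $w$, and
$$D_i[w]=[w]e_x,\qquad D_i[s_iw]=[s_iw](1-e_x)-[w]\qquad\text{for } w<s_iw,\ x=w^{-1}D_iw .$$
\end{lemma}

\begin{proof}
On the span of $[w],[s_iw]$, where $w<s_iw$, the operators $s_i$ and $D_i$ have matrices
$$\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \begin{pmatrix}e_x&-1\\0&1-e_x\end{pmatrix}.$$
These satisfy (i), and (ii) is clear. For (iii), let $w<s_{i'}w$. The operator $u=s_iw_0=w_0s_{i'}$ sends the pair $[w],[s_{i'}w]$ to the pair $[uw],[s_iuw]$, and $uw<s_iuw$ by \eqref{eq:reverse}. Moreover $(uw)^{-1}D_i(uw)=w^{-1}D_{i'}w$ in $\hH(W)$, so the two pairs carry the same element $x\in\cX$. Thus $D_{i'}$ on the first pair and $D_i$ on the second have the same matrix, that is, $D_iu=uD_{i'}$ on $M_A$.
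\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:module}]
Lemma \ref{le:module} with $A=\ZZ$ and all $e_x=0$ gives the stated action of $\hH(W)$ on $M$. Each element of $\cX$ kills $[1]$ and lies in $\Ker\varepsilon$, so $y[1]=\varepsilon(y)[1]$ for all $y\in\hD(W)$. If $y\in\KK(W)^+$ and $w\in W$, then $w^{-1}yw\in\hD(W)\cap\Ker\varepsilon$, whence
$$y[w]=w\,(w^{-1}yw)[1]=0 .$$
So $\JJ(W)$ annihilates $M$. The last assertion holds because $\tau_i[w]=[s_iw]$ for $w<s_iw$.
\end{proof}

\subsection{Quadratic relations and proof of Theorem \ref{th:defect}}
\label{subsec:defect}

The alternating words in $t_i,t_j$ span $R$ over $\Lambda$. Let $W_\infty$ be the infinite dihedral group on $s_i,s_j$. By \eqref{eq:tau}, $t_k\mapsto\tau_k$ defines a homomorphism $R\to\uH(W_\infty)\otimes\Lambda$. Distinct alternating words are reduced words of distinct elements of $W_\infty$, so Proposition \ref{pr:module} for $W_\infty$ shows that they are linearly independent. Hence $R$ is free over $\Lambda$, and therefore over $\ZZ$. In particular,
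$$\cD:=R\otimes\hD(W)$$
is a subring of $R\otimes\hH(W)$.

\begin{lemma}
\label{le:U}
For $k\in\{i,j\}$ the element $U_k$ is invertible, and
\begin{equation}
\label{eq:up}
U_k\,w\cD=s_kw\cD\qquad\text{if } w<s_kw,
\end{equation}
\begin{equation}
\label{eq:UBU}
U_{k'}BU_k=-q_kB .
\end{equation}
\end{lemma}

\begin{proof}
Write $q=q_k=q_{k'}$ and $c=1-q$. For any idempotent $x\in\hH(W)$ we have
\begin{equation}
\label{eq:unit}
\bigl(t_k-c(1-x)\bigr)(t_k-cx)=t_k^2-ct_k=q ,
\end{equation}
and the two factors commute. So $t_k-cx$ is invertible, and it is a unit of $\cD$ if $x\in\cX$. This gives the invertibility of $U_k$. It also gives \eqref{eq:up}, because
\begin{equation}
\label{eq:Uw}
U_kw=s_kw\,(t_k-c\,w^{-1}D_kw).
\end{equation}
Next, by \eqref{eq:sDs} and \eqref{eq:unit},
$$U_k^2=\bigl(t_k-c(1-D_k)+cs_k\bigr)(t_k-cD_k)=q+cU_k ,$$
and likewise for $k'$. Up to sign $B$ equals $U_{k'}P-PU_k$, where $P$ is the alternating product of $m-1$ factors $U_i,U_j$ that does not end in $U_k$. Now \eqref{eq:UBU} follows from
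\[U_{k'}(U_{k'}P-PU_k)U_k=(q+cU_{k'})PU_k-U_{k'}P(q+cU_k)=-q(U_{k'}P-PU_k).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:defect}]
We show by induction on $\ell(w)$ that
\begin{equation}
\label{eq:claim}
Bw\cD\subset w_0w\cD\qquad\text{for all } w\in W .
\end{equation}
If $w$ is minimal, then by (C2) and \eqref{eq:up} each of the two products in $B$ carries $w\cD$ to $w_0w\cD$. Otherwise $w=s_kv$ with $k\in\{i,j\}$ and $v<w$. By \eqref{eq:reverse} we have $w_0w<w_0v=s_{k'}w_0w$. Using in turn \eqref{eq:up}, \eqref{eq:UBU}, the inductive hypothesis and \eqref{eq:up} again, we get
$$U_{k'}Bw\cD=U_{k'}BU_kv\cD=Bv\cD\subset w_0v\cD=U_{k'}w_0w\cD .$$
Cancelling $U_{k'}$ gives \eqref{eq:claim}.

Now write $w_0B=\sum_r r\otimes y_r$, where $r$ runs over a $\ZZ$-basis of $R$ and $y_r\in\hH(W)$. By \eqref{eq:claim}, $w^{-1}(w_0B)w\in R\otimes\hD(W)$, that is, $w^{-1}y_rw\in\hD(W)$ for all $r$ and all $w\in W$. Thus $y_r\in\KK(W)$.
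\end{proof}

\subsection{A fixed vector and proof of Theorems \ref{th:main} and \ref{th:upper}(a)}
\label{subsec:main}

\begin{proof}[Proof of Main Theorem \ref{th:main}]
The $\tau_i$ satisfy the quadratic relations by \eqref{eq:tau}. Fix $i,j$ with $m=m_{ij}\ge2$. We prove the braid relation first over $\Lambda$.

Every $y\in\KK(W)$ becomes the scalar $\varepsilon(y)$ in $\uH(W)$, and $(1\otimes\varepsilon)(U_k)=t_k$. So Theorem \ref{th:defect} gives
\begin{equation}
\label{eq:collapse}
w_0B=\underbrace{t_it_j\cdots}_{m}-\underbrace{t_jt_i\cdots}_{m}\qquad\text{in } R\otimes\uH(W).
\end{equation}
Let $\uH(W)$ act on $V=\uH(W)\otimes\Lambda$ by left multiplication, and let $R$ act $\Lambda$-linearly by $t_k\cdot h=h\tau_k$, which is possible by \eqref{eq:tau}. The two actions commute, so $V$ is a module over $R\otimes\uH(W)$. In this module
$$U_k\cdot 1=s_k(\tau_k-c_kD_k)=s_k^2=1\qquad(k=i,j).$$
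Hence $B\cdot1=0$, and \eqref{eq:collapse} applied to $1\in V$ reads
$$\underbrace{\cdots\tau_j\tau_i}_{m}=\underbrace{\cdots\tau_i\tau_j}_{m}\ .$$
Both sides are polynomials in $q_i,q_j$ with coefficients in $\uH(W)$, and they are equal coefficient by coefficient. We may therefore specialize $q_i,q_j$ to the given elements of $\kk$, invertible or not. So the homomorphism $\underline\varphi_W$ exists.

By (C1), $T_w=T_{i_1}\cdots T_{i_n}$ does not depend on the reduced word $w=s_{i_1}\cdots s_{i_n}$. These elements span $H_{\mathbf q}(W)$, since $T_iT_w=T_{s_iw}$ and $T_iT_{s_iw}=c_iT_{s_iw}+q_iT_w$ for $w<s_iw$. By Proposition \ref{pr:module},
$$\underline\varphi_W\Bigl(\sum_w a_wT_w\Bigr)[1]=\sum_w a_w[w]\qquad(a_w\in\kk)$$
in the free $\kk$-module $M\otimes\kk$. Hence $\underline\varphi_W$ is injective, and its image $C$ is a $\kk$-module direct summand of $\uH(W)\otimes\kk$.

Finally, for the coproduct of Theorem \ref{th:hopf} we have
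\begin{equation}
\label{eq:coideal}
\Delta(\tau_i)=s_i\otimes\tau_i+c_iD_i\otimes1 .
\end{equation}
As the $\tau_i$ generate $C$, it follows that $\Delta(C)\subset(\uH(W)\otimes\kk)\otimes_\kk C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}(a)]
Let $y\in\KK_{ij}(W)$, and write $w\in W$ as $gv$ with $g\in W_{ij}$ and $v$ minimal. Then $g^{-1}yg$ lies in the subring generated by the elements $f^{-1}D_kf$ with $k\in\{i,j\}$, $f\in W_{ij}$ and $f<s_kf$. For these $fv<s_kfv$ by (C2), so $v^{-1}(f^{-1}D_kf)v\in\cX$. Thus $w^{-1}yw\in\hD(W)$. This shows that $\KK_{ij}(W)\subset\KK(W)^+$, so $\uJ(W)\subset\JJ(W)$.

Now apply Theorem \ref{th:defect} to the group $W_{ij}$. The coefficients $y_r$ of $w_0B$ lie in $\KK(W_{ij})$. They also lie in $\hD(W_{ij})_{\le m}$, because by \eqref{eq:Uw} the element $w_0B$ is a difference of two products of $m$ factors $t_k-c_kx$, where each $x$ is one of the generators of $\hD(W_{ij})$. Hence $y_r-\varepsilon(y_r)$ maps into $\KK_{ij}(W)$, and \eqref{eq:collapse} holds already in $R\otimes\HH(W)$. The argument following \eqref{eq:collapse}, with $V=\HH(W)\otimes\Lambda$, shows that $\varphi_W$ exists. It is injective because it lifts $\underline\varphi_W$.
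\end{proof}

\section{Appendix: Hopf ideals}
\label{sec:appendix}

Here we prove Theorems \ref{th:hopf} and \ref{th:upper}(b). The passage from coideals to Hopf ideals is the standard one, also used in \cite[Section 4]{BK}. It needs $\hH(W)$ to be free over $\ZZ$, and this follows from Lemma \ref{le:module} by van der Waerden's device of acting on formal expressions.

\begin{lemma}
\label{le:free}
$\hH(W)$ is a free abelian group.
\end{lemma}

\begin{proof}
Let $A$ be the integral monoid ring of the monoid with generators $e_x$, $x\in\cX$, and relations $e_x^2=e_x$. Then $A$ and $M_A$ are free abelian groups. Let $a\mapsto\bar a$ be the ring homomorphism $A\to\hH(W)$ with $\bar e_x=x$, and define $p:M_A\to\hH(W)$ by $p([w]a)=w\bar a$. For $x=w^{-1}D_iw$ we have $D_iw=wx$ and $D_is_iw=s_iw(1-x)-w$, so $p$ is $\hH(W)$-linear. Therefore $p(h[1])=h$, and $h\mapsto h[1]$ embeds $\hH(W)$ in the free abelian group $M_A$.
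\end{proof}

\begin{proof}[Proof of Theorems \ref{th:hopf} and \ref{th:upper}(b)]
We first check that the homomorphism $\Delta$ and the anti-homomorphism $S$ are well defined. The relations involving only the $s_i$ are clearly respected. Dropping the index $i$ and using \eqref{eq:sDs}, we have
\begin{align*}
\Delta(D)^2&=D\otimes1+(Ds+sD+1)\otimes D=\Delta(D),\\
\Delta(s)\Delta(D)+\Delta(D)\Delta(s)&=(s-1)\otimes s+1\otimes(s-1)=\Delta(s)-1\otimes 1,\\
S(D)^2&=(1-D-s)D=S(D),\\
S(D)S(s)+S(s)S(D)&=-sDs-D=S(s)-1 .
\end{align*}
Conjugation by $u$ carries the pair $(s_{i'},D_{i'})$ to $(s_i,D_i)$, so it carries $S(D_{i'})$ to $S(D_i)$, and conjugation by $u\otimes u$ carries $\Delta(D_{i'})$ to $\Delta(D_i)$. Thus (iii) is respected too. The coassociativity, counit and antipode axioms need only be checked on the generators, where they are immediate. So $\hH(W)$ is a Hopf algebra.

Let $L\ni 1$ be a left coideal, that is, a subgroup with $\Delta(L)\subset\hH(W)\otimes L$. We claim that $L^+=L\cap\Ker\varepsilon$ generates a Hopf ideal. Indeed, $L=\ZZ\oplus L^+$, so the counit axiom gives
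$$\Delta(y)\in y\otimes1+\hH(W)\otimes L^+\qquad(y\in L^+).$$
Applying $S\otimes1$ and multiplying, we get $0\in S(y)+\hH(W)L^+$. These two inclusions prove the claim.

For $x=w^{-1}D_iw\in\cX$ we have $\Delta(x)=x\otimes1+w^{-1}s_iw\otimes x$. Hence $\hD(W)_{\le r}$, $\hD(W)$ and all conjugates $w\hD(W)w^{-1}$ are left coideals. Any intersection of left coideals is a left coideal, as one sees by expanding the first tensor factor in a basis, which exists by Lemma \ref{le:free}. So the claim applies to $L=\KK(W)$, and $\JJ(W)$ is a Hopf ideal.

In the same way $\KK(W_{ij})\cap\hD(W_{ij})_{\le m_{ij}}$ is a left coideal of $\hH(W_{ij})$, so its image $\ZZ+\KK_{ij}(W)$ is a left coideal of $\hH(W)$. The claim for $L=\ZZ+\sum\KK_{ij}(W)$ shows that $\uJ(W)$ is a Hopf ideal. The image of $\varphi_W$ is a left coideal subalgebra by \eqref{eq:coideal}, as before.
\end{proof}

\begin{thebibliography}{9}

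\bibitem{Ba} Y.~Bazlov, {\it Nichols-Woronowicz algebra model for Schubert calculus on Coxeter groups}, J. Algebra {\bf 297} (2006), 372--399; arXiv:math/0409206.

\bibitem{BK} A.~Berenstein and D.~Kazhdan, {\it Hecke-Hopf algebras}, Adv. Math. {\bf 353} (2019), 312--395; arXiv:1701.02076. Statement numbers refer to the revised arXiv text.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\it Combinatorics of Coxeter groups}, Graduate Texts in Mathematics {\bf 231}, Springer, New York, 2005.

\bibitem{Bo} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Chapitres IV--VI, Hermann, Paris, 1968.

\bibitem{Cui} W.~Cui, {\it On the presentation of Hecke-Hopf algebras for non-simply-laced type}, arXiv:1707.05563.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, {\it Quadratic algebras, Dunkl elements, and Schubert calculus}, Advances in geometry, Progr. Math. {\bf 172}, Birkh\"auser, Boston, 1999, 147--182.

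\bibitem{L} G.~Lusztig, {\it Hecke algebras with unequal parameters}, CRM Monograph Series {\bf 18}, Amer. Math. Soc., Providence, 2003; arXiv:math/0208154.

\end{thebibliography}

\end{document}
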